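# A maximum-principle proof of Dunster's uniform expansions for Gegenbauer functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster expressed the Gegenbauer polynomials and their companion functions through Bessel functions and two coefficient functions $A$, $B$. He expanded $A$ and $B$ for large degree, uniformly in the right half-plane away from $z=1$. We give a short proof of this theorem that uses no Liouville–Green theory. On the imaginary axis, $A$ and $B$ have closed forms in terms of Bessel functions and one convergent hypergeometric series, whose tail is bounded by a telescoping sum. The maximum principle carries this estimate to the whole half-plane.

## 1. Known results and what is new

Bessel-type expansions at a simple pole of a differential equation go back to Olver [10, Ch. 12], and Elliott [7] applied them to Jacobi polynomials. Boyd [1] studied exact, slowly varying coefficient functions. Dunster [2, Theorem 3.2] obtained expansions of these functions, in the Gegenbauer case, with explicit recursive coefficients. This is the theorem proved here.

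Dunster's later paper [3, Theorem 2.1] deduces from [2] a version for Legendre functions of complex order. It also corrects the statement in [2]: the function analytic at $z=1$ is $B/\operatorname{arccosh}z$, not $B$ [3, Remark 2]. We prove the corrected statement, in a form that covers both versions.

The only proof I know is that of [2]. Its asymptotic part requires:

- the Liouville–Green theorem with error bounds from [4], applied to several solutions of both the Gegenbauer and the Bessel equation;
- progressive paths to every point of a quadrant, partly on a second Riemann sheet [2, §5.1];
- a separate asymptotic identity that converts the normalizing constants into gamma functions.

Nemes and Olde Daalhuis [9] obtained factorial expansions of Legendre and Gegenbauer functions, with remainder bounds that hold also where the series diverge. They do not treat $A$ and $B$.

**What is new is the proof.** It needs none of the three ingredients above, and no estimate for a hypergeometric series outside its disc of convergence. It rests on two observations.

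1. Since $A$ and $B$ are bounded and holomorphic in $\operatorname{arccosh}z$, it suffices to estimate them on the imaginary $z$-axis.
2. There they are exactly the even and odd parts of two explicit products, given in (13). The hypergeometric factor has argument in $(0,1)$, and Dunster's gamma quotient appears as an exact constant.

Several ingredients are known. The analyticity argument in Step 1 is Dunster's, reordered. The series (10) is classical; see [9, §1] and [6, (14.15.1)]. Ursell [12] used the maximum principle, and Dunster, Gil and Segura [5] used Cauchy's formula, to extend expansions from a surrounding region into a neighbourhood of a transition point. Here the maximum principle supplies the surrounding region as well.

## 2. The theorem

Let $u>0$ and $\lambda\in\mathbb C$, with $-u<\operatorname{Re}\lambda<u+1$. Put
$$n=u-\lambda,\qquad \nu=\lambda-\tfrac12,\qquad q=\lambda(\lambda-1),\qquad n!=\Gamma(n+1).$$
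In [2], $\lambda\ge0$ and $n$ is a positive integer. We use the variables
$$z=\cosh\xi,\qquad \beta=\coth\xi,\qquad x=u\xi,$$
and the strips
$$S=\{|\operatorname{Im}\xi|\le\pi/2\},\qquad \Omega=\{|\operatorname{Im}\xi|<\pi\}.$$
The map $\xi\mapsto z$ sends $S$ onto $\operatorname{Re}z\ge0$, sends $\partial S$ onto the imaginary axis, and sends $\Omega$ onto $\mathbb C\setminus(-\infty,-1]$. On $\Omega$ it identifies only $\xi$ and $-\xi$.

**The solutions.** Write $\mathbf F(a,b;c;w)=F(a,b;c;w)/\Gamma(c)$. Gegenbauer's equation
$$(1-z^2)y''-(2\lambda+1)zy'+n(n+2\lambda)y=0\tag{1}$$
has the following solutions, defined first for $z>1$:
$$C=\frac{2^{1-2\lambda}\sqrt\pi\,\Gamma(u+\lambda)}{\Gamma(\lambda)\,n!}\,\mathbf F\Big(-n,u+\lambda;1+\nu;\frac{1-z}2\Big),$$
$$\hat C=\frac{\sqrt\pi}{\Gamma(\lambda)}(z^2-1)^{-\nu}\,\mathbf F\Big(-2\nu-n,n+1;1-\nu;\frac{1-z}2\Big),$$
$$D=\frac{\gamma}{\{2(z-1)\}^{u+\lambda}}F\Big(u+\tfrac12,u+\lambda;2u+1;\frac2{1-z}\Big),\qquad \gamma=\frac{\pi\,\Gamma(u+\lambda)}{\Gamma(\lambda)\Gamma(u+1)},$$
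$$D_\pm(z)=e^{\pm\nu\pi i}D\big(1+(z-1)e^{\pm2\pi i}\big).$$
These are Dunster's $C_n^{(\lambda)}$, $\hat C_n^{(\lambda)}$, $D_n^{(\lambda)}$ and $D_{n,\pm1}^{(\lambda)}$. For integer $n$, $C$ is the Gegenbauer polynomial. His two prefactors are
$$P=\frac{\Gamma(u)}{\Gamma(\lambda)\,n!}\,\frac{\sqrt{2\pi x}}{(2\sinh\xi)^{\lambda}},\qquad 
G=\frac{2^{\lambda-1}\,\Gamma(\frac{u+\lambda}2)\,n!}{\Gamma(u)\,\Gamma(\frac{u-\lambda}2+1)}.$$
For each of the five solutions $y$, put $y^*=y/P$. The common factor $1/\Gamma(\lambda)$ is cancelled in this quotient, so $\lambda=0,-1,\dots$ are not exceptional.

**The coefficients.** For $s\ge1$ define
$$f_1=\tfrac12q(\beta^2-1),\qquad f_{s+1}=\tfrac12(\beta^2-1)f_s'-\tfrac12\sum_{j=1}^{s-1}f_jf_{s-j},\tag{2}$$
$$a_1(\mu)=\tfrac18(4\mu^2-1),\qquad a_{s+1}=\tfrac12(s+1)a_s-\tfrac12\sum_{j=1}^{s-1}a_ja_{s-j},\tag{3}$$
$$E_s(\beta)=\int_0^\beta\frac{f_s(b)}{1-b^2}\,db,\qquad 
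\mathcal E_s^\mu(\xi)=E_s(\beta)+(-1)^{s+1}\frac{a_s(\mu)}{s\,\xi^s}.$$
Dunster's $\mathcal E_s$ and $\tilde{\mathcal E}_s$ are $\mathcal E_s^{\nu}$ and $\mathcal E_s^{\nu+1}$.

By induction, $f_s$ is a polynomial in $\beta$ of degree at most $s+1$, divisible by $\beta^2-1$, and of the parity of $s+1$. So $E_s$ has degree at most $s$ and the parity of $s$. For $\mu=\nu,\nu+1$, expand formally
$$\exp\sum_{s\ge1}\mathcal E^\mu_s(\xi)\,u^{-s}=\sum_{m\ge0}p_m^\mu(\xi)\,u^{-m}.\tag{4}$$
Then $p_m^\mu$ is a polynomial in $\lambda$, $\beta$ and $1/\xi$, of total degree at most $m$ in the last two. Moreover $p^\mu_m(-\xi)=(-1)^mp^\mu_m(\xi)$.

**Theorem.**

**(a)** There are unique functions $A$, $B$, holomorphic in $\Omega$, such that for $\xi>0$, and hence under analytic continuation,
$$C^*=I_\nu(x)A+I_{\nu+1}(x)B,\qquad D^*=K_\nu(x)A-K_{\nu+1}(x)B,\tag{5}$$
$$\hat C^*=I_{-\nu}(x)A+I_{-\nu-1}(x)B,\qquad D_\pm^*=K_\nu(xe^{\pm\pi i})A+K_{\nu+1}(xe^{\pm\pi i})B.\tag{6}$$
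The function $A$ is even in $\xi$, and $B$ is odd. Thus $A$ and $B/\xi$ are holomorphic in $z\in\mathbb C\setminus(-\infty,-1]$.

**(b)** Fix an integer $N\ge1$ and $\delta,\Lambda>0$. As $u\to\infty$,
$$\frac AG=\exp\Bigg(\sum_{\substack{1\le s<N\\ s\text{ even}}}\frac{\mathcal E_s^{\nu+1}}{u^s}\Bigg)\cosh\Bigg(\sum_{\substack{1\le s<N\\ s\text{ odd}}}\frac{\mathcal E_s^{\nu+1}}{u^s}\Bigg)+O(u^{-N}),$$
$$\frac BG=\exp\Bigg(\sum_{\substack{1\le s<N\\ s\text{ even}}}\frac{\mathcal E_s^{\nu}}{u^s}\Bigg)\sinh\Bigg(\sum_{\substack{1\le s<N\\ s\text{ odd}}}\frac{\mathcal E_s^{\nu}}{u^s}\Bigg)+O(u^{-N}),$$
uniformly for $|\lambda|\le\Lambda$ and for $\xi\in S$ (that is, $\operatorname{Re}z\ge0$) with $|z-1|\ge\delta$.

## 3. Classical facts used

**Bessel identities** [6, (10.28.2), (10.27.4), (10.34.2)]:
$$I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=\frac1x,\qquad I_{-\mu}-I_\mu=\frac2\pi\sin(\mu\pi)K_\mu,\tag{B1}$$
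and $K_\mu(xe^{-\pi i})=e^{\mu\pi i}K_\mu(x)+\pi iI_\mu(x)$. Put
$$k_\mu(x)=\sqrt{2x/\pi}\;e^xK_\mu(x)\qquad(|\arg x|<\pi).$$
Substituting the continuation formula into the first identity of (B1) gives
$$k_\nu(x)k_{\nu+1}(-x)+k_{\nu+1}(x)k_\nu(-x)=2\qquad(x\notin\mathbb R).\tag{B2}$$

**Large argument** [6, §10.40]. We have $I_\mu(x)=O(x^{-1/2}e^x)$ as $x\to\infty$ with $|\arg x|\le\pi/4$. Hankel's expansion is
$$k_\mu(x)=\sum_{m<N}\frac{\alpha_m}{x^m}+O(|x|^{-N}),\qquad \alpha_0=1,\quad \alpha_{m+1}=\frac{\mu^2-\frac14-m(m+1)}{2(m+1)}\,\alpha_m,\tag{B3}$$
uniformly for $|x|\ge1$, $|\arg x|<\pi$ and bounded $\mu$.

To see the uniformity directly, assume $\operatorname{Re}\mu\ge0$, since $k_{-\mu}=k_\mu$. In the integral [13, §7.3]
$$k_\mu(x)=\frac1{\Gamma(\mu+\frac12)}\int_0^\infty e^{-t}t^{\mu-1/2}\Big(1+\frac t{2x}\Big)^{\mu-1/2}dt,$$
take the path along the ray $\arg t=\frac13\arg x$. On this ray $|1+t/(2x)|\ge\sqrt3/2$. So for $N\ge|\mu|$ the Taylor remainder of the last factor is $O(|t/x|^N)$. Integration gives (B3), and smaller $N$ follow.

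**Hypergeometric identities** [6, (15.8.1), (15.8.2), (15.4.30)]. For $w<0$,
$$\mathbf F(a,b;c;w)=(1-w)^{c-a-b}\,\mathbf F(c-a,c-b;c;w),\tag{H1}$$
$$\frac{\sin\pi(b-a)}\pi\,\mathbf F(a,b;c;w)=\frac{(-w)^{-a}\,\mathbf F(a,a-c+1;a-b+1;1/w)}{\Gamma(b)\Gamma(c-a)}-(a\leftrightarrow b).\tag{H2}$$
Also
$$F(a,1-a;c;\tfrac12)=\frac{2^{1-c}\sqrt\pi\,\Gamma(c)}{\Gamma(\frac{c+a}2)\,\Gamma(\frac{c-a+1}2)}.\tag{H3}$$

**Behaviour at infinity.** Equation (1) has a regular singularity at $\infty$, with Frobenius behaviours $z^{u-\lambda}$ and $z^{-u-\lambda}$. Since $u>0$, every solution is $O(z^{u-\lambda})$ as $z\to\infty$ in $\operatorname{Re}z\ge0$. Exactly one solution is asymptotic to $z^{-u-\lambda}$.

**Maximum principle in a strip** [11, Theorem 12.8]. If $g$ is bounded and holomorphic on $S$, then $\sup_S|g|=\sup_{\partial S}|g|$. This is the simplest case of the Phragmén–Lindelöf principle [8].

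## 4. Proof of the theorem

### Step 1. The coefficient functions

By (B1), the system (5) has the unique solution
$$A=x\,(C^*K_{\nu+1}+D^*I_{\nu+1}),\qquad B=x\,(C^*K_\nu-D^*I_\nu).\tag{7}$$
We take this as the definition of $A$ and $B$.

Put $a=u+\frac12$, $b=u+\lambda$ and $w=2/(1-z)$. The duplication formula for $\Gamma$ gives
$$D=\frac{\sqrt\pi\,\Gamma(a)\Gamma(b)}{4^\lambda\,\Gamma(\lambda)}(-w)^b\,\mathbf F(a,b;2a;w).$$
Apply (H2), noting that $b-a=\nu$. Its second term gives $C/2$, and its first gives $\hat C/2$ by (H1). Hence, with $\sigma=\frac2\pi\sin\nu\pi$,
$$\sigma D^*=\hat C^*-C^*,\qquad \sigma K_\nu=I_{-\nu}-I_\nu,\qquad -\sigma K_{\nu+1}=I_{-\nu-1}-I_{\nu+1},$$
the last two by (B1). These relations turn (5) into the formula for $\hat C^*$ in (6). They turn (7) into
$$\sigma A=x\,(\hat C^*I_{\nu+1}-C^*I_{-\nu-1}),\qquad \sigma B=x\,(C^*I_{-\nu}-\hat C^*I_\nu).\tag{8}$$

By their definitions, $\xi^{-\nu}C^*$, $\xi^{\nu}\hat C^*$ and $\xi^{-\mu}I_\mu(u\xi)$ are even and holomorphic in $\Omega$. So for $\nu\notin\mathbb Z$, (8) shows that $A$ and $B$ are holomorphic in $\Omega$, with $A$ even and $B$ odd.

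Now keep $u$ fixed and let $\nu$ tend to an integer. Solutions of linear differential equations depend continuously on parameters. So the expressions (7), continued once round the boundary of any closed rectangle in $\Omega$ centred at $0$, converge uniformly on that boundary. By the maximum principle, $A$ and $B$ converge uniformly inside it. Holomorphy and parity therefore hold for integer $\nu$ too.

For small $\xi>0$, the continuation $\xi\mapsto\xi e^{\pm\pi i}$ takes $z$ once round $1$ and multiplies $P$ by $e^{\mp\nu\pi i}$. It therefore takes $D^*$ to $D_\pm^*$. It also takes $(A,B)$ to $(A,-B)$. So the second formula of (5) becomes the second formula of (6). This proves (a).

Finally, *for fixed $u$ and $\lambda$, the functions $A$ and $B$ are bounded on $S$.* Indeed, as $\operatorname{Re}\xi\to+\infty$ in $S$, both $C^*$ and $I_\mu(x)$ are $O(x^{-1/2}e^{x})$, while $D^*$ and $K_\mu(x)$ are $O(x^{-1/2}e^{-x})$. So (7) is bounded at that end of the strip, and parity handles the other end. No uniformity in $u$ or $\lambda$ is needed here.

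### Step 2. Closed forms

If $y$ solves (1), then $W=(2\sinh\xi)^\lambda y$ solves
$$\frac{d^2W}{d\xi^2}=\Big(u^2+\frac q{\sinh^2\xi}\Big)W.$$
This equation is invariant under $\xi\mapsto-\xi$. Write $\partial=d/d\xi=(1-\beta^2)\,d/d\beta$. Then $e^{\pm u\xi}h(\pm\beta)$ is a solution whenever
$$\partial^2h+2u\,\partial h=q(\beta^2-1)h.\tag{9}$$
In the variable $v=(1+\beta)/2$, (9) is the hypergeometric equation
$$v(1-v)h_{vv}+(u+1-2v)h_v+qh=0.$$
We take the solution
$$h(\beta)=F\Big(\lambda,1-\lambda;u+1;\frac{1+\beta}2\Big)=\sum_{m\ge0}\frac{(\lambda)_m(1-\lambda)_m}{m!\,(u+1)_m}\Big(\frac{1+\beta}2\Big)^m,\tag{10}$$
continued holomorphically to $\beta\in\mathbb C\setminus[1,\infty)$.

As $\xi\to+\infty$ we have $h(-\beta)\to1$ and $(2\sinh\xi)^\lambda D\sim\gamma e^{-u\xi}$. Uniqueness of the recessive solution gives $(2\sinh\xi)^\lambda D=\gamma e^{-x}h(-\beta)$, that is,
$$D^*=\kappa\sqrt{\frac\pi{2x}}\;e^{-x}h(-\beta),\qquad \kappa=\frac{\Gamma(u+\lambda)\,n!}{\Gamma(u)\Gamma(u+1)}.$$
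By (H3) and the duplication formula for $\Gamma(u+\lambda)$, we have exactly $\kappa\,h(0)=G$. So, with $H=h/h(0)$, the second formula of (5) reads
$$k_\nu(x)A-k_{\nu+1}(x)B=G\,H(-\beta).\tag{11}$$

In $\Omega$, $-\coth\xi$ lies in $[1,\infty)$ only for real $\xi<0$. So both sides of (11) are holomorphic in $\Omega\setminus(-\infty,0]$, and (11) holds throughout that domain. For nonreal $\xi$ we may therefore replace $\xi$ by $-\xi$. By parity,
$$k_\nu(-x)A+k_{\nu+1}(-x)B=G\,H(\beta).\tag{12}$$

The system (11)–(12) has determinant $2$, by (B2). Solving it gives, for nonreal $\xi\in\Omega$,
$$\boxed{\;\frac AG=\frac{\Phi_{\nu+1}(\xi)+\Phi_{\nu+1}(-\xi)}2,\qquad \frac BG=\frac{\Phi_\nu(\xi)-\Phi_\nu(-\xi)}2,\;}\tag{13}$$
where $\Phi_\mu(\xi)=H(\coth\xi)\,k_\mu(u\xi)$.

### Step 3. The expansion on the boundary

From now on $|\lambda|\le\Lambda$ and $u$ is large. On $\partial S$ we have $\xi=t\pm\pi i/2$ with $t$ real, so
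$$\beta=\tanh t\in(-1,1),\qquad |x|\ge\pi u/2.$$
We claim that for $\mu=\nu,\nu+1$, uniformly on $\partial S$ and in $\lambda$,
$$\Phi_\mu(\xi)=\sum_{m<N}p_m^\mu(\xi)\,u^{-m}+O(u^{-N}).\tag{14}$$

*The estimate.* We have
$$\frac{|(\lambda)_m(1-\lambda)_m|}{m!^2}=\prod_{j=1}^m\frac{|j(j-1)-q|}{j^2}\le\prod_{j\ge1}\Big(1+\frac{|q|}{j^2}\Big)\le e^{2|q|},$$
and, for $m\ge1$,
$$(u-1)\frac{m!}{(u+1)_m}=\frac{m!}{(u+1)_{m-1}}-\frac{(m+1)!}{(u+1)_m}.$$
So for $-1<\beta<1$, the terms of (10) with $m\ge N$ have total modulus at most
$$e^{2|q|}\sum_{m\ge N}\frac{m!}{(u+1)_m}\le\frac{e^{2|q|}\,N!}{(u-1)(u+1)_{N-1}}=O(u^{-N}).$$

Expand the remaining factors $1/(u+1)_m$ in powers of $1/u$. It follows that $h$ has a uniform asymptotic series $\hat h$ in powers of $1/u$, with leading term $1$ and coefficients polynomial in $\lambda$ and $\beta$. Hence $H\sim\hat h(\beta)/\hat h(0)$ uniformly.

By (B3), $k_\mu(u\xi)$ has the uniform asymptotic series $\hat k=\sum\alpha_mx^{-m}$ on $\partial S$. It remains to identify the product of the two series, which is a formal calculation.

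*The coefficients.* The series $\hat h$ satisfies (9) formally. This is because (9) amounts to the two-term recurrence for the coefficients in (10), which is an identity of rational functions of $u$. So $r=\partial\log\hat h=\sum_{s\ge1}r_su^{-s}$ satisfies
$$\partial r+r^2+2ur=q(\beta^2-1).$$
Comparing powers of $u$ gives the recursion (2), so $r_s=f_s$. Integrating from $\beta=0$,
$$\log\frac{\hat h(\beta)}{\hat h(0)}=\sum_{s\ge1}E_s(\beta)\,u^{-s}.$$

Likewise, the recurrence in (B3) says that $\hat k''-2\hat k'=(\mu^2-\frac14)x^{-2}\hat k$. So $\rho=(\log\hat k)'=\sum_{s\ge1}(-1)^sb_sx^{-s-1}$ satisfies
$$\rho'+\rho^2-2\rho=(\mu^2-\tfrac14)x^{-2}.$$
Comparing powers of $x$ gives the recursion (3), so $b_s=a_s(\mu)$ and
$$\log\hat k=\sum_{s\ge1}(-1)^{s+1}\frac{a_s(\mu)}{s\,\xi^s}\,u^{-s}.$$
The two logarithms add up to $\sum_s\mathcal E_s^\mu u^{-s}$. By (4), this proves (14).

### Step 4. From the boundary to the half-plane

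Let $R$ be either of the remainders
$$\frac AG-\sum_{\substack{m<N\\ m\text{ even}}}\frac{p_m^{\nu+1}}{u^m},\qquad\qquad \frac BG-\sum_{\substack{m<N\\ m\text{ odd}}}\frac{p_m^{\nu}}{u^m}.\tag{15}$$
By (13), (14) and the parity of $p^\mu_m$, we have $|R|\le Mu^{-N}$ on $\partial S$, where $M$ depends only on $N$ and $\Lambda$.

The only possible singularity of $R$ in $S$ is a pole of order less than $N$ at $\xi=0$. By Step 1, $\tanh^N(\xi/2)\,R$ is therefore holomorphic and bounded on $S$. Moreover
$$|\tanh(\xi/2)|^2=\Big|\frac{z-1}{z+1}\Big|,$$
which equals $1$ on $\partial S$. The maximum principle gives
$$|R|\le\frac M{u^N}\,\Big|\frac{z+1}{z-1}\Big|^{N/2}\qquad(\xi\in S\setminus\{0\}).\tag{16}$$
For $|z-1|\ge\delta$, the right side is at most $M(1+2/\delta)^{N/2}u^{-N}$.

On this same set $\beta$ and $1/\xi$ are bounded, and hence so is each $\mathcal E^\mu_s$. The exp–cosh and exp–sinh expressions in (b) are the even and odd parts, in $1/u$, of $\exp\sum_{s<N}\mathcal E_s^\mu u^{-s}$, with $\mu=\nu+1$ and $\mu=\nu$ respectively. By (4) and Taylor's theorem, they differ from the sums in (15) by $O(u^{-N})$, uniformly. This proves (b). ∎

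## 5. Remarks

**The point $z=1$.** The re-expanded form of [2, §4] also follows: *the remainders (15) satisfy $|R|\le Mu^{-N}$ on all of $S$, with the same $M$.*

To see this, write either expansion in (15) as $X\sim\sum T_mu^{-m}$, and suppose that $T_0,\dots,T_{m-1}$ are holomorphic at $0$. Then $u^m\big(X-\sum_{j<m}T_ju^{-j}\big)$ is holomorphic in $|\xi|\le1$. By (16) with $N=m+1$, it tends to $T_m$ uniformly on $|\xi|=1$. So the negative Laurent coefficients of $T_m$ vanish. (This is the removable-singularity principle used in [2, §4].) By induction $R$ has no pole, and the maximum principle applies to $R$ itself.

**A check.** For $\lambda=2$ all the series terminate:
$$H=1-\frac\beta u,\qquad k_{3/2}=1+\frac1x,\qquad k_{5/2}=1+\frac3x+\frac3{x^2}.$$
Then (13) gives
$$\frac AG=1+\frac3{u^2\xi}\Big(\frac1\xi-\coth\xi\Big),\qquad \frac BG=\frac1u\Big(\frac1\xi-\coth\xi\Big).$$
This agrees with the coefficients in [2, §4]. Here $B/G\sim-\xi/(3u)$ as $\xi\to0$, so $B$ has a square-root branch point at $z=1$. The correction made in [3] is therefore necessary.

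**Scope.** The computable error bounds of [2, §5] are not part of the theorem, and we have not rederived them.
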